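\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\alph*),ref=\alph*)}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Asup}{\mathcal{A}_{\sup}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal stochastic Bihari-LaSalle inequalities with supremum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-negative processes that are bounded by a local martingale, an increasing process and an integral of a function $\eta$ of their own running supremum. Geiss proved moment estimates for such processes when an auxiliary function $\eta_p$ is convex or concave, and showed that the weak $L^1$ estimate fails.

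We determine the best possible tail bound for every continuous non-decreasing $\eta$. It is given by an explicit Markov jump process, which is the running maximum of reflected Brownian motion on a local time clock. The same process gives the optimal bound on the $p$-th moment whenever $\eta_p$ is non-decreasing. In the Gronwall case the optimal tail is a series of Bessel functions.

We also show that Geiss's convex inequality holds for all convex $\eta$ with $\eta(0)=0$, with the same exponent, if the bound on the $p$-th moment is multiplied by an absolute constant. Without such a factor it is false.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 60E15, 60G44, 60H10, 60J55, 34K50

\tableofcontents

\section{Introduction}

This article determines the optimal bound in the stochastic Bihari-LaSalle inequality with supremum. We consider non-negative processes $X$ with
\begin{equation}\label{eq:main}
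X_t\le \int_{(0,t]}\eta(X^*_{s-})\,\dd A_s+M_t+H_t\qquad\text{for all }t\ge0,
\end{equation}
where $X^*$ is the running supremum, $M$ is a local martingale, and $A$, $H$ and $\eta$ are non-decreasing. The aim is to bound $X^*_T$ without any information on $M$. This is what one needs for path-dependent SDEs under one-sided growth conditions.

If $M=0$ and $H=h$ is constant, the inequality of Bihari \cite{Bihari} and LaSalle \cite{LaSalle} gives
\[
X^*_T\le\Phi_{A_T}(h),\qquad\text{where}\quad \Phi_t(x):=G^{-1}(G(x)+t),\quad G(x):=\int_1^x\frac{\dd v}{\eta(v)}.
\]
This bound is optimal and puts no condition on the shape of $\eta$. We look for a stochastic version with both properties.

\bigskip
\textbf{Results in the literature on stochastic Gronwall inequalities:}
For $\eta(x)=x$, the moments of $X^*_T$ of order $p\in(0,1)$ were estimated by von Renesse and Scheutzow \cite{RenesseScheutzow} and by Mehri and Scheutzow \cite{MehriScheutzow}. The variant with $X_{s-}$ in place of $X^*_{s-}$ was treated by Scheutzow \cite{Scheutzow} and by Xie and Zhang \cite{XieZhang}. Geiss \cite{GeissConvex} found the sharp constants. She also proved that under \eqref{eq:main} the quantity $u\,\PP[X_T^*>u]$ can be unbounded \cite[Theorem 3.8]{GeissConvex}.

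\bigskip
\textbf{Results in the literature on nonlinear $\eta$:}
Put $\beta:=(1-p)^{-1}$, $\alpha_1:=\beta^{1/p}$ and $\eta_p(x):=p\beta\,\eta(x^{1/p})x^{1-1/p}$. The main theorem of \cite{GeissConvex} (Theorem 3.1 a) there) states that
\begin{equation}\label{eq:Geiss}
\|\Phi_{-\beta A_T}(X^*_T)\|_p\le\alpha_1\|H_T\|_1
\end{equation}
if $\eta_p$ is convex, $C^1$ and vanishes at the left end of its domain. There are versions with $\|H_T\|_p$ on the right. Convexity of $\eta$ does not imply that of $\eta_p$; an example is $\eta(x)=x\arctan x$ \cite[Remark 3.2]{GeissConvex}. For concave non-decreasing $\eta_p$ and deterministic $A$, the companion paper \cite[Theorem 3.1]{GeissConcave} gives $\|X^*_T\|_p\le\Phi_{\beta A_T}(\alpha_1\|H_T\|_1)$. The constants in these results are sharp in the sense that they cannot be lowered for $\eta(x)=x$.

For general $\eta$, there are non-explosion criteria \cite[Lemma 5.1]{RenesseScheutzow} and moment estimates for $G(1+X^*_T)$ \cite[Theorem 3.9]{GeissConcave}. To our knowledge the optimal tail bound has not been determined before, even for $\eta(x)=x$.

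\bigskip
\textbf{Results of this article:}
Let $Z$ be the increasing Markov jump process with $\PP[Z_0>v]=h/v$ for $v\ge h$, which from a state $x$ jumps above the level $v\ge x$ at rate $\eta(x)/v$. The following is part of Theorems \ref{thm:main} and \ref{thm:sharp}.

\begin{theorem}
Let $\eta$ be continuous, non-decreasing and positive on $(0,\infty)$. If \eqref{eq:main} holds and $\E[H_T]\le h$, then for all $u,R>0$
\[
\PP[X^*_T>u,\ A_T\le R]\le\PP\Big[\sup_{a\in[0,R]}\Phi_{R-a}(Z_a)>u\Big].
\]
For every choice of $\eta,h,u,R$ the right-hand side is the smallest possible bound, even if $X$ and $M$ are continuous, $A_t=t$ and $H=h$.
\end{theorem}

We obtain three further results.
\begin{itemize}
\item If $\eta_p$ is non-decreasing and $A_T\le R$, the optimal bound for $\|X_T^*\|_p$ is $\|Z_R\|_p$ (Corollary \ref{cor:explicit}). This covers both the convex and the concave class above.
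\item If $\eta(x)/x$ is non-decreasing, in particular if $\eta$ is convex with $\eta(0)=0$, then \eqref{eq:Geiss} holds with $30^{1/p}\alpha_1$ in place of $\alpha_1$. A weak type version holds uniformly in time with the optimal constant $1$ (Theorem \ref{thm:convex}). With the constant $\alpha_1$, \eqref{eq:Geiss} fails for some convex $\eta$ (Theorem \ref{thm:counter}).
\item For $\eta(x)=x$ the optimal tail is of exact order $u^{-1}(\log u)^{-1/4}\exp(2\sqrt{R\log u})$ (Corollary \ref{cor:gronwall}).
\end{itemize}
We do not determine the best constant in \eqref{eq:Geiss} for the class of all convex $\eta$ with $\eta(0)=0$. Its $p$-th power lies between $(2-p)^{1-p}\beta$ and $30\beta$.

\bigskip
\textbf{Method and related work:}
Our starting point is a Lenglart type estimate \cite{Lenglart}, which refines \cite[Lemma 4.5]{GeissConvex} by measuring time with $A$. The main new step is that, after an integration in time, this estimate becomes a monotone Volterra inequality which $Z$ satisfies with equality. The process in \cite[Lemma 3.5]{GeissConvex}, whose idea is credited there to Scheutzow, alternates between drift and fast Brownian runs to zero and is a forerunner of our extremal process. Crossing probabilities of reflected Brownian motion over a function of its local time are classical; see Nikeghbali \cite[Section 3]{Nikeghbali} and the work of Knight and Yor cited there. The functionals in Lemma \ref{lem:test} are of Az\'ema-Yor type \cite{AzemaYor}.

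\section{Notation, assumptions and overview}

All filtrations satisfy the usual conditions.

\subsection{Assumptions}

\begin{defi}[Assumption $\Asup$]\label{def:sup}
Let $\eta:[0,\infty)\to[0,\infty)$ be continuous, non-decreasing and positive on $(0,\infty)$. A quadruple $(X,A,H,M)$ satisfies $\Asup$ if \eqref{eq:main} holds almost surely and
\begin{itemize}
\item $X$ is adapted, non-negative and right-continuous, with locally bounded paths,
\item $A$ is predictable, non-decreasing and c\`adl\`ag, with $A_0=0$,
\item $H$ is adapted, non-negative, non-decreasing and c\`adl\`ag,
\item $M$ is a c\`adl\`ag local martingale with $M_0=0$.
\end{itemize}
We call the quadruple \emph{regular} if $H$ is predictable or $M$ has no negative jumps.
\end{defi}

\begin{remark}
This is the setting of \cite{GeissConvex} up to two normalizations. Local boundedness can be arranged by stopping when $X$ first exceeds $n$. If $X\ge c_0$ and $\eta$ is given on $[c_0,\infty)$, as is allowed there, our results apply to $X-c_0$, $H-c_0$ and $\eta(c_0+\cdot)$. Statements involving $H_\infty$ yield statements on $[0,T]$ involving $H_T$ by stopping all processes at $T$.
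\end{remark}

\subsection{Notation and constants}

\textbf{Constants and quasinorms:} Throughout, $p\in(0,1)$ and
\[
\beta=(1-p)^{-1}=1+p\beta,\qquad\alpha_1=\beta^{1/p},\qquad\alpha_2=p^{-1}.
\]
We write $\|Y\|_p=\E[|Y|^p]^{1/p}$ and $\|Y\|_{p,\F_0}=\E[|Y|^p\mid\F_0]^{1/p}$, also for $p=1$.

\medskip\noindent
\textbf{Running supremum:} We put $X^*_t=\sup_{s\le t}X_s$, $X^*_{t-}=\sup_{s<t}X_s$ and $\sigma_v=\inf\{t\ge0: X_t>v\}$.

\medskip\noindent
\textbf{Functions:} $G$, $\Phi$ and $\eta_p$ are as in the introduction, so $\Phi$ is the flow of $x'=\eta(x)$. We set $\Phi_t(x)=0$ or $\infty$ if $G(x)+t$ lies below or above the range of $G$ on $(0,\infty)$. For $t\ge 0$ we set $\Phi_{-t}(0)=0$ and $\Phi_t(\infty)=\infty$.

We write $r(x)=\eta(x)/x$ and call $\eta$ \emph{star-shaped} if $r$ is non-decreasing on $(0,\infty)$. Then $\eta(0)=0$ and $G(0+)=-\infty$. Every convex $\eta$ with $\eta(0)=0$ is star-shaped. So is every $\eta$ for which $\eta_p$ is convex with $\eta_p(0+)=0$, because $p\beta\, r(x)=\eta_p(x^p)/x^p$.

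\medskip\noindent
\textbf{The comparison process:} Fix $h>0$. Let $\xi_i,\xi_i'$, $i\ge0$, be independent standard exponential variables and put $v_i=h\exp(\xi_0+\dots+\xi_i)$. The right-continuous process $Z$ starts in $v_0$, stays in $v_i$ for the time $\xi_i'/r(v_i)$ and then jumps to $v_{i+1}$. If the holding times have a finite sum, $Z=\infty$ from then on. The $v_i$ form a Poisson process on $(h,\infty)$ with intensity $\dd v/v$, and from a state $x$ the process jumps above $v\ge x$ at rate $\eta(x)/v$. We put
\[
\Xi_R=\sup_{a\in[0,R]}\Phi_{R-a}(Z_a).
\]

\subsection{Overview of the results}

Table \ref{tab} compares our results with the earlier ones for $\E[H_T]\le h$ and $A_T=R$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|p{2.7cm}|p{5cm}|p{5.4cm}|}
\hline
Assumption & Earlier results & This article\\\hline
$\eta$ arbitrary & moments of $G(1+X_T^*)$ \cite{GeissConcave} & $\PP[X_T^*>u]\le\PP[\Xi_R>u]$, optimal\\\hline
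$\eta_p$ non-decreasing & bounds if $\eta_p$ is also convex \cite{GeissConvex} or concave \cite{GeissConcave} & $\|X_T^*\|_p\le\|Z_R\|_p$, optimal\\\hline
$\eta$ star-shaped & \eqref{eq:Geiss} if $\eta_p$ is convex \cite{GeissConvex} & \eqref{eq:Geiss} with $30^{1/p}\alpha_1$; $\alpha_1$ is too small\\\hline
$\eta(x)=x$ & sharp moments; tail is not $O(1/u)$ \cite{GeissConvex} & optimal tail in closed form\\\hline
\end{tabular}
\caption{Estimates under Assumption $\Asup$}\label{tab}
\end{table}

\section{Main results}

\subsection{Stochastic Bihari-LaSalle inequalities for arbitrary $\eta$}

\begin{theorem}[An optimal stochastic Bihari-LaSalle inequality]\label{thm:main}
Let $(X,A,H,M)$ satisfy $\Asup$, let $h,R>0$ and assume $\E[H_\infty]\le h$.
\begin{enumerate}
\item For every $C^1$ function $c:[0,R]\to(0,\infty)$ with $c'\ge\eta(c)$,
\begin{equation}\label{eq:cross}
\PP[\exists t\ge0:\ A_t\le R,\ X_t>c(A_t)]\le\PP[\exists a\in[0,R]:\ Z_a>c(a)].
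\end{equation}
\item For all $T\ge0$ and $u>0$,
\begin{equation}\label{eq:tail}
\PP[X_T^*>u,\ A_T\le R]\le\PP[\Xi_R>u].
\end{equation}
\end{enumerate}
If instead the quadruple is regular and $\E[H_\infty\wedge w]\le h$ for some $w>0$, both estimates hold with $\PP[H_\infty\ge w]$ added to the right-hand side.
\end{theorem}

In the deterministic case, the time $A_{\sigma_u}$ needed to pass the level $u\ge h$ satisfies $\e^{-\lambda A_{\sigma_u}}\le\exp(-\int_h^u\lambda\,\dd v/\eta(v))$. Part a) of the next result says that the martingale term replaces $\eta(v)$ by $\eta(v)+\lambda v$.

\begin{corollary}[Passage times and moments]\label{cor:explicit}
Let $(X,A,H,M)$ satisfy $\Asup$ with $\E[H_\infty]\le h$, and let $h,R>0$.
\begin{enumerate}
\item For all $u\ge h$ and $\lambda>0$,
\begin{equation}\label{eq:laplace}
\E\big[\e^{-\lambda A_{\sigma_u}}\one_{\{\sigma_u<\infty\}}\big]\le\exp\Big(-\int_h^u\frac{\lambda\,\dd v}{\eta(v)+\lambda v}\Big).
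\end{equation}
In particular, $\PP[X_T^*>u,\ A_T\le R]$ is at most $\e^{\lambda R}$ times the right-hand side.
\item If $\eta_p$ is non-decreasing and $A_T\le R$, then
\begin{equation}\label{eq:moment}
\E[(X_T^*)^p]\le\E[Z_R^p].
\end{equation}
\end{enumerate}
\end{corollary}

\subsection{Stochastic Bihari-LaSalle inequalities for convex $\eta$}

\begin{theorem}[Convex and star-shaped $\eta$]\label{thm:convex}
Let $(X,A,H,M)$ satisfy $\Asup$ with a star-shaped $\eta$, and put $\Theta_t=\Phi_{-\beta A_t}(X^*_t)$.
\begin{enumerate}
\item For all $u>0$,
\begin{equation}\label{eq:weak}
u\,\PP\Big[\sup_{t\ge0}\Theta_t>u\Big]^{1/p}\le
\begin{cases}
\alpha_2\|H_\infty\|_p&\text{if the quadruple is regular,}\\
\|H_\infty\|_1&\text{if }\E[H_\infty]<\infty.
\end{cases}
\end{equation}
\item For all $T\ge0$,
\begin{equation}\label{eq:strong}
\|\Theta_T\|_{p,\F_0}\le
\begin{cases}
30^{1/p}\alpha_1\|H_T\|_{p,\F_0}&\text{if the quadruple is regular,}\\
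30^{1/p}\alpha_1\|H_T\|_{1,\F_0}&\text{if }\E[H_T]<\infty.
\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

The exponent $\beta$ in b) cannot be lowered, by \cite[Theorem 3.6]{GeissConvex}. The second bound in a) is attained, and $\Theta_T$ in b) cannot be replaced by $\sup_{t\le T}\Theta_t$; see Remark \ref{rem:weak}.

\subsection{Sharpness of the constants and estimates}

\begin{theorem}[Reflected Brownian motion is extremal]\label{thm:sharp}
Let $\eta$ be as in Definition \ref{def:sup} and let $h>0$.
\begin{enumerate}
\item Let $B$ be a Brownian motion and put
\[
\ell_t=\sup_{s\le t}(h+B_s)^-,\qquad X_t=h+B_t+\ell_t,\qquad A_t=\int_0^t\frac{\dd\ell_s}{\eta(X^*_s)}.
\]
Then $(X,A,h,B)$ satisfies $\Asup$, and $(\sup\{X_t:A_t\le a\})_{a\ge0}$ has the law of $Z$. For this quadruple, \eqref{eq:cross} and \eqref{eq:laplace} are equalities for all admissible $c,R,u,\lambda$.
\item Let $T=R$. In each of \eqref{eq:cross}, \eqref{eq:tail} and \eqref{eq:moment}, the right-hand side is the supremum of the left-hand side over all quadruples satisfying $\Asup$ with $X$ and $M$ continuous, $A_t=t$ and $H=h$.
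\end{enumerate}
\end{theorem}

\begin{theorem}[The constant $\alpha_1$ does not suffice for convex $\eta$]\label{thm:counter}
Let $p\in(0,1)$ and $K<(2-p)^{1-p}\beta$. There are a convex $C^1$ function $\eta$ with $\eta(0)=0$, a time $T$, and a quadruple satisfying $\Asup$ with $X$ and $M$ continuous, $A_t=t$ and $H=1$, such that
\[
\E\big[\Phi_{-\beta T}(X^*_T)^p\big]>K.
\]
Since $(2-p)^{1-p}\beta>\alpha_1^p$, \eqref{eq:Geiss} is false if only $\eta$ is assumed to be convex.
\end{theorem}

\section{Proofs of the results of Section 3}

\subsection{Main Lemma: A Lenglart type estimate on the clock $A$}

The following truncation is implicit in the proof of \cite[Lemma 4.5]{GeissConvex}.

\begin{lemma}[Truncation]\label{lem:trunc}
Let $(X,A,H,M)$ satisfy $\Asup$ and be regular. For $w>0$ put $\rho=\inf\{t:H_t\ge w\}$ and $X^w=X\one_{[0,\rho)}$. Then there is a local martingale $M^w$ such that $(X^w,A,H\wedge w,M^w)$ satisfies $\Asup$ and is regular.
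\end{lemma}

\begin{proof}
If $H$ is predictable, so is the set $[0,\rho)=\{H<w\}$, and we take $M^w=\int\one_{[0,\rho)}\dd M$. Otherwise we take $M^w=M_{\cdot\wedge\rho}$. For $t<\rho$ the required inequality is \eqref{eq:main}. For $t\ge\rho$ its left-hand side is $0$. If $\rho=0$, then $M^w=0$ and there is nothing to check. If $t\ge\rho>0$, then $M^w_t\ge M_{\rho-}$ in both cases, and $H_t\wedge w\ge H_{\rho-}$. So the right-hand side is at least the left limit at $\rho$ of the right-hand side of \eqref{eq:main}, which is non-negative.
\end{proof}

For a stopping time $\tau\le\infty$ we put
\begin{equation}\label{eq:S}
S_a=\sup\{X_s:\ s<\infty,\ s\le\tau,\ A_s\le a\},\qquad a\ge0.
\end{equation}
If $a<A_\tau$, only times $s<\tau$ enter this supremum.

\begin{lemma}[Lenglart type estimate]\label{lem:len}
Let $(X,A,H,M)$ satisfy $\Asup$. For $t\ge0$ and $v>0$ put
\[
\Lambda=v\one_{\{S_t>v\}}+X_\tau\one_{\{\tau<\infty,\ A_\tau\le t,\ S_t\le v\}}.
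\]
Then
\begin{equation}\label{eq:len}
\E[\Lambda]\le\HH(v)+\E\int_0^{t\wedge A_\tau}\eta(S_a)\one_{\{S_a\le v\}}\,\dd a
\end{equation}
with $\HH(v)=\E[H_\infty]\wedge v$. If the quadruple is regular, \eqref{eq:len} also holds with
\begin{equation}\label{eq:Hreg}
\HH(v)=\E[H_\infty\wedge\lambda v]+v\,\PP[H_\infty\ge\lambda v],\qquad\text{for any }\lambda>0.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Lambda\le v$, for the first claim we may assume $\E[H_\infty]<v$. Put $\tilde M_s=M_s+\E[H_\infty\mid\F_s]$ and $Y_s=\tilde M_s+\int_{(0,s]}\eta(X^*_{\cdot-})\dd A$, so that $Y\ge X\ge0$. The set
\[
D=\{s:\ s\le\sigma_v\wedge\tau,\ A_s\le t\}
\]
is a predictable random interval containing $0$. Let $Y^D=Y_0+\int\one_D\,\dd Y$. This process equals $Y$ on $D$. Afterwards it equals the value or the left limit of $Y$ at the right end point of $D$. Hence $Y^D\ge0$.

We first bound $I=\int\one_D(s)\,\eta(X^*_{s-})\,\dd A_s$. Let $s(a)=\inf\{s:A_s\ge a\}$ for $a>0$. By change of variables, $I$ is the integral of $\eta(X^*_{s(a)-})$ over those $a$ with $s(a)\in D$. For such $a$ we have $a\le t\wedge A_\tau$ and $X^*_{s(a)-}=S_{a-}\le v$. As $S_{a-}=S_a$ for all but countably many $a$,
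\[
I\le\int_0^{t\wedge A_\tau}\eta(S_a)\one_{\{S_a\le v\}}\,\dd a\le t\,\eta(v).
\]
The local martingale $\tilde M_0+\int\one_D\,\dd\tilde M$ is therefore bounded below. So it is a convergent supermartingale, and $\E[Y^D_\infty]\le\E[H_\infty]+\E[I]$.

It remains to see that $\Lambda\le Y^D_\infty$. If $S_t>v$, then $D=[0,\sigma_v]$ and $Y^D_\infty\ge X_{\sigma_v}\ge v$. If $\tau<\infty$, $A_\tau\le t$ and $S_t\le v$, then $D=[0,\tau]$ and $Y^D_\infty\ge X_\tau$. This proves the first claim.

In the regular case, apply the first claim to the quadruple of Lemma \ref{lem:trunc} with $w=\lambda v$ and to the stopping time $\tau\wedge\rho$. This does not change $S_a$ for $a<A_{\tau\wedge\rho}$, and it does not change $\Lambda$ on $\{H_\infty<w\}$. On $\{H_\infty\ge w\}$ we use $\Lambda\le v$.
\end{proof}

\subsection{Proof of the optimal stochastic Bihari-LaSalle inequality}

In this subsection $\E[H_\infty]\le h$. The boundary $c$ is either as in Theorem \ref{thm:main} a) with $c(0)>h$, or $c\equiv\infty$. In the first case $c$ is strictly increasing and we put $d=c'-\eta(c)\ge0$. In the second case we put $d=0$. Let
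\[
\tau=\inf\{s:\ A_s\le R,\ X_s>c(A_s)\},
\]
and let $\zeta=A_\tau$ on $\{\tau<\infty\}$ and $\zeta=\infty$ otherwise. By right-continuity, $\zeta\le R$ and $X_\tau\ge c(\zeta)$ on $\{\tau<\infty\}$.

With $S$ from \eqref{eq:S}, we let the supremum follow the boundary after the crossing. For $a\in[0,R]$ put
\[
\bar S_a=\begin{cases}S_a,&a<\zeta,\\ c(a),&a\ge\zeta,\end{cases}\qquad\qquad\pi(a)=\PP[\zeta\le a].
\]
Then $\bar S_a\le c(a)$. Define $\bar Z$ and $\pi^Z$ in the same way from $Z$ and $\zeta^Z=\inf\{a\le R:Z_a>c(a)\}$.

\begin{lemma}[Comparison]\label{lem:comp}
For all $t\in[0,R]$ and $v>0$,
\[
\pi(t)\le\pi^Z(t)\qquad\text{and}\qquad\int_0^t\PP[\bar S_a>v]\,\dd a\le\int_0^t\PP[\bar Z_a>v]\,\dd a.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: An inequality for $\bar S$.} Let $h\le v<c(t)$. We have
\[
v\one_{\{\bar S_t>v\}}\le\Lambda+(v-c(\zeta))^+\one_{\{\zeta\le t\}}.
\]
Indeed, $\bar S_t=S_t$ if $\zeta>t$, while for $\zeta\le t$ either $\Lambda=v$ or $\Lambda=X_\tau\ge c(\zeta)$. Because $v<c(t)$,
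\begin{equation}\label{eq:follow}
(v-c(\zeta))^+\one_{\{\zeta\le t\}}=\int_0^t\one_{\{\zeta\le a\}}\one_{\{c(a)\le v\}}\big(\eta(c(a))+d(a)\big)\,\dd a.
\end{equation}
Lemma \ref{lem:len} and $A_\tau\le\zeta$ now give
\begin{equation}\label{eq:volterra}
v\,\PP[\bar S_t>v]\le h+\E\int_0^t\eta(\bar S_a)\one_{\{\bar S_a\le v\}}\,\dd a+\int_0^td(a)\one_{\{c(a)\le v\}}\pi(a)\,\dd a.
\end{equation}

\textbf{Step 2: Equality for $\bar Z$.} Let again $h\le v<c(t)$. Put $c_v=c\wedge v$ and $\vartheta=\inf\{a\le R:Z_a>c_v(a)\}$. Since $c_v$ is non-decreasing, $Z$ can cross it only at time $0$ or by a jump. The first happens with probability $h/c_v(0)$. Before $\vartheta$, jumps across $c_v$ occur at rate $\eta(Z_a)/c_v(a)$. By the compensation formula,
\[
\E[c_v(\vartheta)\one_{\{\vartheta\le t\}}]=h+\E\int_0^{t\wedge\vartheta}\eta(Z_a)\,\dd a=h+\E\int_0^{t\wedge\zeta^Z}\eta(Z_a)\one_{\{Z_a\le v\}}\,\dd a.
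\]
We have $\{\bar Z_t>v\}=\{\vartheta\le t\}$. On this event $\zeta^Z\ge\vartheta$, with equality if $c(\vartheta)<v$. Hence
\[
v\one_{\{\bar Z_t>v\}}=c_v(\vartheta)\one_{\{\vartheta\le t\}}+(v-c(\zeta^Z))^+\one_{\{\zeta^Z\le t\}}.
\]
Using \eqref{eq:follow} for $\zeta^Z$, we see that \eqref{eq:volterra} holds with equality for $\bar Z$ and $\pi^Z$. For $c\equiv\infty$ this gives
\begin{equation}\label{eq:Zeq}
v\,\PP[Z_t>v]=h\wedge v+\E\int_0^t\eta(Z_a)\one_{\{Z_a\le v\}}\,\dd a\qquad\text{for all }t\ge0,\ v>0,
\end{equation}
the case $v<h$ being trivial.

\textbf{Step 3: Comparison.} Let $\bar v=c(R)$, or let $\bar v>h$ be arbitrary if $c\equiv\infty$. Put
\begin{gather*}
w(t,v)=\PP[\bar S_t>v]-\PP[\bar Z_t>v],\qquad W(t,v)=\int_0^tw(a,v)\,\dd a,\\
\varrho(t)=\sup_{0\le v\le\bar v}W(t,v)^++\int_0^t(\pi(a)-\pi^Z(a))^+\,\dd a.
\end{gather*}
The function $\varrho$ is continuous. For $v<h$ we have $\PP[\bar Z_t>v]=1$, so $W(t,v)\le0$. For $v\ge c(t)$ we have $w(t,v)=W(t,v)=0$. For $h\le v<c(t)$, subtract the equality of Step 2 from \eqref{eq:volterra} and use
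\[
\eta(x)\one_{\{x\le v\}}=\eta(0)+\int_0^v\one_{\{x>y\}}\,\dd\eta(y)-\eta(v)\one_{\{x>v\}}.
\]
This gives
\[
v\,w(t,v)+\eta(v)W(t,v)\le\int_0^vW(t,y)\,\dd\eta(y)+\int_0^td(a)\one_{\{c(a)\le v\}}(\pi(a)-\pi^Z(a))\,\dd a.
\]
Both $\dd\eta$ and $d$ are non-negative. With $C=\max\{\eta(\bar v),\sup d\}$ we conclude that
\begin{equation}\label{eq:wW}
v\,w(t,v)+\eta(v)W(t,v)\le C\varrho(t)\qquad\text{for all }t\in[0,R],\ v\in[h,\bar v].
\end{equation}
Multiplying by $v^{-1}\e^{r(v)t}$ and integrating in $t$ yields $W(t,v)\le\frac Ch\int_0^t\varrho(a)\,\dd a$.

If $c$ is finite, let $v\uparrow c(t)$ in \eqref{eq:wW}. We have $\PP[\bar S_t>v]\ge\pi(t)$. Also $\PP[\bar Z_t>v]\to\pi^Z(t)$, because $Z_t$ has no atom at $c(t)$. Finally $|W(t,v)|$ is at most the Lebesgue measure of $\{a\le t:c(a)>v\}$, which tends to $0$. Therefore
\begin{equation}\label{eq:pi}
\pi(t)-\pi^Z(t)\le\tfrac Ch\varrho(t).
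\end{equation}
This is trivially true for $c\equiv\infty$. Altogether $\varrho(t)\le\frac{2C}h\int_0^t\varrho(a)\,\dd a$, so $\varrho=0$ by Gronwall's lemma. Together with \eqref{eq:pi}, this proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
a) If $c(0)\le h$, the right-hand side of \eqref{eq:cross} equals $1$. Otherwise \eqref{eq:cross} is the inequality $\pi(R)\le\pi^Z(R)$.

b) If $u\le\Phi_R(h)$, then $\Xi_R>u$ almost surely. Otherwise put $c(a)=\Phi_{a-R}(u)$. Then $c'=\eta(c)$ and $h<c\le u$, and $Z_a>c(a)$ is equivalent to $\Phi_{R-a}(Z_a)>u$. So \eqref{eq:tail} follows from \eqref{eq:cross}.

In the regular case, apply a) and b) to the quadruple of Lemma \ref{lem:trunc}, noting that $X^w=X$ on $\{H_\infty<w\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
We use Lemma \ref{lem:comp} with $c\equiv\infty$. Then $\tau=\infty$, $\bar S=S$, $\bar Z=Z$, and the lemma holds for all $t\ge0$.

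a) Let $\gamma=A_{\sigma_u}$ on $\{\sigma_u<\infty\}$ and $\gamma=\infty$ otherwise. Let $\gamma^Z=\sum_{v_i\le u}\xi_i'/r(v_i)$ be the time at which $Z$ passes $u$. The lemma says that $\E[(t-\gamma)^+]\le\E[(t-\gamma^Z)^+]$ for all $t$. Integration against $\lambda^2\e^{-\lambda t}\dd t$ gives $\E[\e^{-\lambda\gamma}]\le\E[\e^{-\lambda\gamma^Z}]$. By the exponential formula for Poisson processes,
\[
\E[\e^{-\lambda\gamma^Z}]=\exp\Big(-\int_h^u\Big(1-\frac{r(v)}{r(v)+\lambda}\Big)\frac{\dd v}v\Big),
\]
which is the right-hand side of \eqref{eq:laplace}. The last claim is Markov's inequality.

b) Stop all processes at $T$, so that $S_R=X_T^*$. We may assume $Z_R<\infty$ almost surely. The function $j(x)=p\beta\,\eta(x)x^{p-1}=\eta_p(x^p)$ is continuous and non-decreasing on $(0,\infty)$, which forces $\eta(0)=0$. Put $j(0)=j(0+)$. Integrating \eqref{eq:len} and \eqref{eq:Zeq} with $t=R$ against $pv^{p-2}\dd v$ gives
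\[
\E[S_R^p]\le\beta h^p+\int_0^R\E[j(S_a)]\,\dd a,\qquad\E[Z_R^p]=\beta h^p+\int_0^R\E[j(Z_a)]\,\dd a.
\]
Since $j(x)=j(0)+\int_0^\infty\one_{\{x>v\}}\dd j(v)$, Lemma \ref{lem:comp} shows that the first integral is at most the second.
\end{proof}

\subsection{Proof of the convex stochastic Bihari-LaSalle inequality}

For a measurable function $m\ge0$ on $(0,\infty)^2$ put $g(t,v)=\int_t^\infty m(a,v)\,\dd a$ and
\[
\psi(t,s)=\int_0^sg(t,v)\,\dd v,\qquad\dot\psi(t,s)=-\int_0^sm(t,v)\,\dd v,\qquad b(t,s)=\int_s^\infty\frac{g(t,v)}v\,\dd v.
\]
We call $\psi$ a \emph{test function} if $\psi(0,s)<\infty$ for all $s$. Thus $g=\partial_s\psi$ and $\dot\psi=\partial_t\psi$, and $g$ decreases to $0$ in $t$. We use the convention $0\cdot\infty=0$ and the condition
\begin{equation}\label{eq:super}
\eta(s)\,b(t,s)\le-\dot\psi(t,s).
\end{equation}

\begin{lemma}[Test functions]\label{lem:test}
Let $(X,A,H,M)$ satisfy $\Asup$, let $\psi$ be a test function and let $\tau$ be a stopping time. Suppose that, almost surely, \eqref{eq:super} holds at $(t,S_t)$ for almost every $t<A_\tau$. Then, with $\HH$ as in Lemma \ref{lem:len},
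\begin{equation}\label{eq:test}
\E\big[\big(\psi(A_\tau,X^*_\tau)+X_\tau\,b(A_\tau,X^*_\tau)\big)\one_{\{\tau<\infty\}}\big]\le\int_0^\infty\HH(v)\frac{g(0,v)}v\,\dd v.
\end{equation}
\end{lemma}

\begin{proof}
By Fatou's lemma we may replace $\tau$ by $\tau\wedge\sigma_n\wedge n$. Then $S_t\le n$ for $t<A_\tau$, and $S_t=X_\tau^*$ for $t\ge A_\tau$. Multiply \eqref{eq:len} by $m(t,v)/v$ and integrate over $t$ and $v$. By Tonelli's theorem,
\begin{multline*}
\E\Big[\psi(A_\tau,X^*_\tau)+X_\tau b(A_\tau,X^*_\tau)+\int_0^{A_\tau}(-\dot\psi)(t,S_t)\,\dd t\Big]\\
\le\int_0^\infty\HH(v)\frac{g(0,v)}v\,\dd v+\E\int_0^{A_\tau}\eta(S_t)b(t,S_t)\,\dd t.
\end{multline*}
The integral on the left is at most $\psi(0,n)<\infty$, and it dominates the last integral on the right. So both can be cancelled.
\end{proof}

We record two elementary bounds. If $q\in(0,1)$ and $s\mapsto s^{1-q}g(t,s)$ is non-increasing, then
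\begin{equation}\label{eq:power}
b(t,s)\le\frac{g(t,s)}{1-q}\qquad\text{and}\qquad s\,g(t,s)\le q\,\psi(t,s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:convex} a)]
Let $c(t)=\Phi_{\beta t}(u)\in(0,\infty]$ and $\tau=\inf\{t:X_t>c(A_t)\}$, so that $\{\sup_t\Theta_t>u\}=\{\tau<\infty\}$. Put
\begin{equation}\label{eq:psiweak}
\psi(t,s)=\varphi(t)s^p,\qquad\varphi(t)=(u/c(t))^p.
\end{equation}
While $c$ is finite we have $-\varphi'=p\beta\,r(c)\varphi$, and afterwards $\varphi=0$. So $\psi$ is a test function, and $b=p\beta\psi/s$. As $r$ is non-decreasing, \eqref{eq:super} holds whenever $s\le c(t)$. This covers $s=S_t$ for $t<A_\tau$.

On $\{\tau<\infty\}$ we have $X_\tau^*=X_\tau\ge c(A_\tau)$. Hence the left-hand side of \eqref{eq:test} is at least $\beta u^p\,\PP[\tau<\infty]$. For $\HH(v)=\E[H_\infty]\wedge v$ the right-hand side equals $\beta\,\E[H_\infty]^p$. For \eqref{eq:Hreg} with $\lambda=p$ it equals $(1+p\beta)p^{-p}\E[H_\infty^p]=\beta\alpha_2^p\,\E[H_\infty^p]$.
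\end{proof}

Integrating a) over $u$ gives a logarithmically divergent bound for $\E[\Theta_T^p]$. To prove b) we split $(0,\infty)$ into layers on which $r$ varies by at most a factor $2$. Each layer is estimated separately, and the estimates are summable because $X$ grows more slowly in the lower layers.

\begin{proof}[Proof of Theorem \ref{thm:convex} b)]
\textbf{Step 1: Reductions.} Stop all processes at $T$, and write $\Theta=\Theta_T$ and $\mathsf H=H_T$. It suffices to prove
\begin{equation}\label{eq:goal}
\E[\Theta^p]\le30\beta\,\E[\mathsf H^p]\qquad\text{for regular quadruples.}
\end{equation}
Indeed, multiplying $X$, $H$ and $M$ by the indicator of a set in $\F_0$ gives the conditional version. If $\E[H_T]<\infty$, replace $H$ by $\E[H_T\mid\F_0]$ and $M_t$ by $M_t+\E[H_T\mid\F_t]-\E[H_T\mid\F_0]$, which gives a regular quadruple.

Put $q=2p/(1+p)$ and $\delta=q-p$. Then
\[
\frac q{1-q}=2p\beta\qquad\text{and}\qquad1\le\frac p\delta=(1+p)\beta\le2\beta.
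\]
For $k\in\mathbb Z$ let $u_k=\inf\{x>0:r(x)\ge2^k\}\in[0,\infty]$. The layer $J_k=\{x>0:2^k\le r(x)<2^{k+1}\}$ is an interval with end points $u_k$ and $u_{k+1}$. We only consider non-empty layers. We call $J_k$ \emph{long} if $u_{k+1}\ge\e^{1/\delta}u_k$ and \emph{short} otherwise. Let $\omega_k(s)=\min\{1,(s/u_{k-1})^\delta\}$, with $\omega_k\equiv1$ if $u_{k-1}=0$.

\medskip
\textbf{Step 2: The gain from the lower layers.} Let $\psi^0$ be a test function such that $s^{1-p}g^0(t,s)$ is non-increasing in $s$ and
\[
\psi^0(t,s)=\varphi(t)s^p\quad\text{for }0<s\le u_k,\qquad\text{where}\quad-\varphi'\ge p\beta2^k\varphi.
\]
Then $\psi(t,s)=\omega_k(s)\psi^0(t,s)$ is again a test function. For $s\ge u_{k-1}$, the functions $\psi,\dot\psi,g,b$ agree with those of $\psi^0$. For $s<u_{k-1}$ we have $g(t,s)=q\varphi(t)u_{k-1}^{-\delta}s^{q-1}$, and $g$ drops by the factor $p/q$ at $u_{k-1}$. So $s^{1-q}g(t,s)$ is non-increasing in $s$, and \eqref{eq:power} gives
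\[
s\,b(t,s)\le2p\beta\,\psi(t,s).
\]
For $s<u_{k-1}$ we have $r(s)<2^{k-1}$, hence $\eta(s)b\le p\beta2^k\psi\le-\dot\psi$. Thus $\psi$ satisfies \eqref{eq:super} wherever $\psi^0$ does. With $\HH$ from \eqref{eq:Hreg} and $\lambda=1$, the right-hand side of \eqref{eq:test} is
\begin{equation}\label{eq:cost}
\E[2\psi(0,\mathsf H)+\mathsf H\,b(0,\mathsf H)]\le2\beta\,\E[\psi(0,\mathsf H)].
\end{equation}

\textbf{Step 3: An estimate for short layers.} Let $u\in J_k$. The function \eqref{eq:psiweak} qualifies as $\psi^0$ in Step 2, because $r(c(t))\ge r(u)\ge2^k$. Repeat the proof of a) with $\omega_k\psi^0$, for the quadruple of Lemma \ref{lem:trunc} with $w=u$. Since $\omega_k=1$ on $[u,\infty)$, the lower bound for the left-hand side of \eqref{eq:test} is unchanged. By \eqref{eq:cost},
\[
\beta u^p\,\PP[\Theta>u,\ \mathsf H<u]\le2\beta\,\E[(\mathsf H\wedge u)^p\omega_k(\mathsf H\wedge u)],
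\]
and therefore
\begin{equation}\label{eq:short}
\PP[\Theta>u]\le\E\big[3\cdot\one_{\{\mathsf H\ge u\}}+2\cdot\one_{\{\mathsf H<u\}}u^{-p}\,\mathsf H^p\omega_k(\mathsf H)\big].
\end{equation}

\textbf{Step 4: An estimate for long layers.} Let $\tilde r=r\vee2^k$ and $\tilde\eta(x)=x\tilde r(x)$, and let $\tilde\Phi$ be the flow of $\tilde\eta$. Put
\[
\theta(t,s)=\tilde\Phi_{-\beta t}(s),\qquad\kappa_k(x)=\int_0^x\frac{2^k}{\tilde r(y)}\,py^{p-1}\,\dd y,\qquad\psi^0(t,s)=\kappa_k(\theta(t,s)).
\]
From $\partial_t\theta=-\beta\tilde\eta(\theta)$ and $\partial_s\theta=\tilde\eta(\theta)/\tilde\eta(s)$ we get
\[
g^0=\frac{p2^k\theta^p}{\tilde\eta(s)},\qquad m^0=p\beta\,\tilde r(\theta)g^0\ge0,\qquad-\dot\psi^0=\beta\,\tilde\eta(s)g^0.
\]
As $\theta\to0$ for $t\to\infty$, $\psi^0$ is a test function.

The ratio $\theta/s$ is non-increasing in $s$, since $\partial\log\theta/\partial\log s=\tilde r(\theta)/\tilde r(s)\le1$. Hence $s^{1-p}g^0=p2^k(\theta/s)^p/\tilde r(s)$ is non-increasing in $s$. By \eqref{eq:power}, $b^0\le\beta g^0$, so \eqref{eq:super} holds everywhere. For $s\le u_k$ we have $\psi^0=\exp(-p\beta2^kt)s^p$. So Step 2 applies, and we use Lemma \ref{lem:test} for $\omega_k\psi^0$ and $\tau=T$.

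On $\{\Theta>u_k\}$ we have $\theta(A_T,X_T^*)=\Theta$ and $\omega_k(X_T^*)=1$, because $\tilde\eta=\eta$ on $[u_k,\infty)$. Moreover $\kappa_k(x)\ge x^p/2$ for $x\le u_{k+1}$. With \eqref{eq:cost} we obtain
\begin{equation}\label{eq:long}
\int_{J_k}\PP[\Theta>u]\,pu^{p-1}\dd u\le\E[(\Theta\wedge u_{k+1})^p\one_{\{\Theta>u_k\}}]\le4\beta\,\E[\kappa_k(\mathsf H)\omega_k(\mathsf H)].
\end{equation}

\textbf{Step 5: Summation.} By \eqref{eq:short} and \eqref{eq:long}, $\E[\Theta^p]\le\E[3\mathsf H^p+\Sigma(\mathsf H)]$, where $\Sigma(0)=0$ and, for $x>0$,
\[
\Sigma(x)=2px^p\sum_{k\text{ short}}\omega_k(x)\int_{J_k\cap(x,\infty)}\frac{\dd u}u+4\beta\sum_{k\text{ long}}\kappa_k(x)\omega_k(x).
\]
Let $x\in J_l$ and $y_k=\delta\log^+(u_k/x)$, so that $\omega_k(x)=\e^{-y_{k-1}}$. Write $\mu_0=\e/(\e-1)$, and note that $\min\{1,y\}\le\mu_0(1-\e^{-y})$ for $y\ge0$.

Short layers with $k<l$ contribute nothing. For a short layer with $k\ge l$ the integral equals $(y_{k+1}-y_k)/\delta$, and $y_{k+1}-y_k<1$. For a long layer with $k>l$ we have $\kappa_k(x)=x^p$ and $y_{k+1}-y_k\ge1$. In both cases the contribution is at most
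\[
4\beta x^p\min\{1,y_{k+1}-y_k\}\,\e^{-y_{k-1}}\le4\beta\mu_0x^p\big(\e^{-y_{k-1}}-\e^{-y_{k+1}}\big).
\]
These terms sum to at most $8\beta\mu_0x^p$.

For a long layer with $k\le l$ we have
\[
\kappa_k(x)=u_k^p+\int_{u_k}^x\frac{2^k}{r(y)}\,py^{p-1}\dd y.
\]
The integrals sum to at most $2x^p$, since $u_k\le y$ implies $2^k\le r(y)$. The numbers $u_k^p$ sum to at most $\mu_0x^p$, since $u_k\le x$ and $u_k^p\le\e^{-p/\delta}u_{k+1}^p\le\e^{-1}u_{k+1}^p$ for long layers.

Altogether $\Sigma(x)\le4\beta(3\mu_0+2)x^p\le27\beta x^p$. As $\beta\ge1$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of sharpness}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
a) The process $X$ is reflected Brownian motion started in $h$. Since $X^*\ge h$, the process $A$ is finite and continuous, and \eqref{eq:main} holds with equality.

The maximum of $X$ before its first zero exceeds $v\ge h$ with probability $h/v$. By It\^o's excursion theory \cite[Chapter XII, \S\S2--3]{RevuzYor}, the heights of the later excursions, indexed by $\ell$, form an independent Poisson point process with intensity $\dd l\,v^{-2}\dd v$. So if the current maximum is $x$, the local time until the next record excursion is exponential with rate $1/x$. The height of that excursion is independent of this time and exceeds $v\ge x$ with probability $x/v$. Until that excursion $\dd A=\dd\ell/\eta(x)$, so on the clock $A$ the waiting time has rate $r(x)$.

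Hence we may take $Z_a=\sup\{X_t:A_t\le a\}$. Then the two events in \eqref{eq:cross} coincide, because $c$ is increasing, and $A_{\sigma_u}$ is the time at which $Z$ passes $u$. This gives both equalities.

\medskip
b) For $\varepsilon>0$ let $a\mapsto t^\varepsilon_a$ be the inverse of $t\mapsto A_t+\varepsilon t$, with $X$ and $A$ from a). The $t_a^\varepsilon$ are bounded stopping times and are continuous in $a$. Put $X^\varepsilon_a=X_{t_a^\varepsilon}$ and $M^\varepsilon_a=B_{t^\varepsilon_a}$. In the time-changed filtration $M^\varepsilon$ is a continuous martingale, and
\begin{equation}\label{eq:Xeps}
X^\varepsilon_a\le h+M^\varepsilon_a+\int_0^a\eta\big((X^\varepsilon)^*_s\big)\,\dd s,\qquad\quad(X^\varepsilon)^*_a\uparrow Z_{a-}\quad\text{as }\varepsilon\downarrow0,\text{ for }a>0.
\end{equation}
Almost surely $Z_{R-}=Z_R$. So the claim for \eqref{eq:moment} follows by monotone convergence.

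If $Z$ crosses $c$ on $[0,R]$, then almost surely $Z_{a-}>c(a)$ for some $a\in(0,R]$. Hence $X^\varepsilon$ crosses $c$ on $[0,R]$ for all small $\varepsilon$. This gives the claim for \eqref{eq:cross}.

For \eqref{eq:tail} with $u<\Phi_R(h)$, take the deterministic process $\Phi_a(h)\wedge(h+u)$. Now let $u\ge\Phi_R(h)$, $u'>u$ and $c(a)=\Phi_{a-R}(u')$. From the first time at which $X^\varepsilon$ hits $c$, stop $M^\varepsilon$ and let the process follow $c$. Stop everything at time $R$. Since $c'=\eta(c)$, the new process still satisfies the inequality in \eqref{eq:Xeps}. It equals $u'$ at time $R$ whenever $X^\varepsilon$ hits $c$ on $[0,R]$. So the supremum in question is at least $\PP[\Xi_R>u']$. Let $u'\downarrow u$.
\end{proof}

\section{Special case: Sharp stochastic Gronwall inequalities}

Let $\eta(x)=x$. Let $N$ and $N'$ be independent Poisson processes with rate $1$, and let $I_k$ denote the modified Bessel functions of the first kind.

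\begin{corollary}[The optimal tail in the stochastic Gronwall inequality]\label{cor:gronwall}
Let $(X,A,H,M)$ satisfy $\Asup$ with $\eta(x)=x$ and $\E[H_T]\le h$. Let $h,R>0$ and $L=\log(u/h)\ge R$. Then
\begin{align*}
\PP[X_T^*>u,\ A_T\le R]\le\Psi(u)&:=\PP[N_L\le N_R']+\PP[N_L<N'_R]\\
&\phantom{:}=\frac hu\,\e^{-R}\Big(I_0(2\sqrt{RL})+2\sum_{k\ge1}(R/L)^{k/2}I_k(2\sqrt{RL})\Big),
\end{align*}
and this bound is optimal. Moreover,
\[
\Psi(u)\le\frac hu\,\e^{2\sqrt{RL}-R},\qquad\text{and}\qquad\Psi(u)\sim\frac hu\,\frac{\e^{2\sqrt{RL}-R}}{2\sqrt\pi\,(RL)^{1/4}}\quad\text{as }u\to\infty.
\]
\end{corollary}

\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:sharp}, the optimal bound is $\PP[\exists a\le R:Z_a>h\e^{L-R+a}]$. Let $N$ count the points $\log(v_i/h)$ and let $N'$ count the jumps of $Z$. Then
\begin{equation}\label{eq:count}
Z_a>h\e^y\iff N_y\le N_a'\qquad(y\ge0).
\end{equation}
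So we need the probability that $D_a=N_{L-R+a}-N'_a$ visits $0$ during $[0,R]$. The process $D$ is a symmetric simple random walk in continuous time, with an independent starting point $D_0\ge0$. By the reflection principle this probability is $\PP[D_R\le0]+\PP[D_R<0]$.

The series follows from $\PP[N'_R-N_L=k]=\e^{-L-R}(R/L)^{k/2}I_k(2\sqrt{RL})$. The asymptotics follow from $0\le I_k\le I_0$ and $I_0(z)\sim\e^z/\sqrt{2\pi z}$. For $L>R$, the upper bound follows from the optimality of $\Psi$ and Corollary \ref{cor:explicit} a) with $\lambda=\sqrt{L/R}-1$. For $L=R$ it is trivial.
\end{proof}

\begin{remark}[Comparison with the moment estimate]
Markov's inequality, applied to \cite[Corollary 5.2]{GeissConvex} and optimized over $p$, gives the same exponential factor. That bound exceeds $\Psi(u)$ by a factor of order $(\log u)^{3/4}$.
\end{remark}

\begin{remark}[Sharpness of the weak type estimate]\label{rem:weak}
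Take the quadruple of Theorem \ref{thm:sharp} a), and let $L=\log(u/h)\ge0$. By \eqref{eq:count}, $\sup_t\e^{-\beta A_t}X_t^*>u$ holds if and only if $a\mapsto N_{L+\beta a}-N'_a$ visits $0$. This walk steps up at rate $\beta$ and down at rate $1$, so from $k$ it reaches $0$ with probability $\beta^{-k}$. Hence
\[
\PP\Big[\sup_{t\ge0}\e^{-\beta A_t}X^*_t>u\Big]=\E[\beta^{-N_L}]=(h/u)^p.
\]
So the second bound in \eqref{eq:weak} is attained, and $\E[\sup_{t\le T}\Theta_t^p]\to\infty$ as $T\to\infty$.
\end{remark}

\section{Application: Path-dependent SDEs}

Let $Y$ be a continuous $\R^n$-valued solution on $[0,\infty)$ of
\[
\dd Y_t=f(t,Y)\,\dd t+g(t,Y)\,\dd B_t,\qquad Y_0=y_0\in\R^n.
\]
Here $B$ is a multidimensional Brownian motion and the coefficients are non-anticipating functionals of the path. We write $|\cdot|_F$ for the Frobenius norm.

\begin{corollary}[Tail estimates and exponential estimates]\label{cor:sde}\leavevmode
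\begin{enumerate}
\item Let $\eta$ be as in Definition \ref{def:sup}, and let $K\ge0$ be progressively measurable and locally integrable. Assume that
\[
2\langle Y_t,f(t,Y)\rangle+|g(t,Y)|_F^2\le K_t\,\eta\Big(\sup_{s\le t}|Y_s|^2\Big).
\]
Then, with $h=|y_0|^2>0$ in the definition of $\Xi_R$, for all $u,R,T>0$
\[
\PP\Big[\sup_{t\le T}|Y_t|^2>u\Big]\le\PP[\Xi_R>u]+\PP\Big[\int_0^TK_t\,\dd t>R\Big].
\]
\item Let $U\in C^2(\R^n,[0,\infty))$ and $\gamma,\kappa>0$. Assume that, with $f$ and $g$ evaluated at $(t,Y)$,
\[
\langle\nabla U(Y_t),f\rangle+\tfrac12\operatorname{tr}\big(gg^{\top}\nabla^2U(Y_t)\big)+\tfrac12|g^{\top}\nabla U(Y_t)|^2\le\gamma\Big(\kappa+\sup_{s\le t}U(Y_s)\Big).
\]
Then for all $x\ge0$ and $p\in(0,1)$
\[
\PP\big[\exists t\ge0:\ \kappa+U(Y_t)>(\kappa+U(y_0)+x)\,\e^{\beta\gamma t}\big]\le\e^{-px}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
a) By It\^o's formula, $X=|Y|^2$ satisfies $\Asup$ with $A=\int_0^\cdot K_t\,\dd t$ and $H=h$. Apply \eqref{eq:tail}.

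b) By It\^o's formula, $X=\exp(U(Y))\ge1$ satisfies $\Asup$ with $A_t=\gamma t$, $H=X_0$ and the star-shaped function $\eta(z)=z(\kappa+\log^+z)$. For $u\ge1$ and $t\ge0$ we have $\kappa+\log\Phi_t(u)=(\kappa+\log u)\e^t$. Apply \eqref{eq:weak} with $u=X_0\e^x$.
\end{proof}

Part b) is a time-uniform counterpart of the exponential moment estimate \cite[Corollary 6.1]{GeissConvex}, which concerns a fixed time horizon.

\section{Appendix}

\subsection{Counterexample: The constant $\alpha_1$ fails for convex $\eta$}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $h=1$, $\mu=1/(2-p)<1$ and $\nu=(1-p)\mu=1-\mu$. Choose convex $C^1$ functions $\eta_n$ with $\eta_n(0)=0$ and $\eta_n>0$ on $(0,\infty)$, such that $\eta_n(x)=x-\mu$ for $x\ge\mu_n$, where $\mu<\mu_n<1$ and $\mu_n\to\mu$. For large $n$, these are obtained by smoothing the corner of $\max\{x/n,x-\mu\}$.

The processes $Z$ and $X^\varepsilon$ from the proof of Theorem \ref{thm:sharp} depend only on the values of $\eta_n$ on $[1,\infty)$, so they do not depend on $n$. For fixed $x\ge1$ and $T$, and all large $n$, the flow of $\eta_n$ satisfies
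\[
\Phi^{(n)}_{-\beta T}(x)=\mu+(x-\mu)\e^{-\beta T}.
\]
Put $W_T=(Z_T-\mu)\e^{-\beta T}$. We claim that
\begin{equation}\label{eq:claim}
\liminf_{T\to\infty}\E[(\mu+W_T)^p]\ge(1+\beta)\mu^p=(2-p)^{1-p}\beta.
\end{equation}
Given \eqref{eq:claim}, choose first $T$, then $n$ by Fatou's lemma, and then $\varepsilon$ by \eqref{eq:Xeps} and monotone convergence. The process $X^\varepsilon$ then has the required property.

To prove \eqref{eq:claim}, put, for $x\ge1$,
\[
F(x)=(x-\nu)^p,\qquad f(x)=F(x)-xF'(x)=(1-p)(x-\mu)(x-\nu)^{p-1}.
\]
Then $f'=-xF''>0$, $\int_x^\infty f'(v)\,\dd v/v=F'(x)$ and $(x-\mu)F'(x)=p\beta f(x)$. The jump rates of $Z$ are at most $1$, so $Z$ does not explode. Integrating \eqref{eq:Zeq} against $f'(v)\,\dd v/v$ over $(1,\infty)$ gives
\[
\E[f(Z_t)]=F(1)+p\beta\int_0^t\E[f(Z_a)]\,\dd a.
\]
Iterating, $\E[f(Z_T)]\ge F(1)\e^{p\beta T}=\mu^p\e^{p\beta T}$. Since $\nu<\mu$, we have $f(x)\le(1-p)(x-\mu)^p$. Therefore
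\[
\E[W_T^p]\ge\beta\mu^p\qquad\text{for all }T.
\]

On the other hand, $Z_T\le v_{N'_T}$, where $N'$ is the Poisson process with waiting times $\xi'_i$. By the law of large numbers, $\limsup_TT^{-1}\log Z_T\le1<\beta$, so $W_T\to0$ almost surely. The variables $(\mu+W_T)^p-W_T^p$ lie in $[0,\mu^p]$ and converge to $\mu^p$. Adding their expectation to $\E[W_T^p]$ proves \eqref{eq:claim}.
\end{proof}

\end{document}
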